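\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Near-Optimal Quantum BSDE Solver via Multilevel Picard Correction of Quantum Transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
High-dimensional semilinear parabolic partial differential equations (PDEs) can be solved along simulated paths through backward stochastic differential equations (BSDEs). The Quantum Transformer solver of Su et al.\ learns these trajectories with variational circuits, but it has no error guarantee and is less accurate than a classical Transformer. We add a quantum multilevel Picard correction to the trained model. We prove that $Q$ queries then give trajectory error at most $C\Delta Q^{-1+\delta}$ for every $\delta>0$, where $\Delta$ is the square root of the terminal loss plus a drift residual. The result holds for exactly simulable forward processes, square-integrable data, and Lipschitz drivers that depend on $k$ directions of the gradient. The dimension enters $C$ only through $k$ and the Lipschitz constant, and all three benchmarks of Su et al.\ are covered. In the worst case, every classical solver has error $\Omega(\Delta Q^{-1/2})$ and every quantum solver has error $\Omega(\Delta Q^{-1})$. The speedup is therefore nearly quadratic and the exponent is optimal. We also show that, without correction, no architecture reaches relative error $0.0079$ on the ten-step oscillatory benchmark. The results are theoretical and assume a fault-tolerant quantum computer.
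\end{abstract}

\section{Introduction}

Semilinear parabolic PDEs with many state variables arise in pricing, control, and physics. Deep BSDE methods \cite{ehj} avoid a spatial grid by training a model to steer a simulated value process toward the terminal condition. Su, Tseng, Chen, and Bai \cite{qt} take this model to be a Quantum Transformer (QTransformer), built from fully-connected variational quantum circuits (FC-VQC) \cite{fcvqc}. On three benchmarks with $d=36$ it improves on earlier variational solvers, although a classical Transformer gives the lowest errors. This leaves open whether a quantum BSDE solver can reach any prescribed accuracy, and whether it can provably outperform classical solvers.

Multilevel Picard (MLP) methods give the reference classical guarantees \cite{ehjk,hjknw}. They reach accuracy $\eta$ at cost $O(\eta^{-2-\delta})$, with polynomial dependence on the dimension, and they extend to gradient-dependent drivers \cite{hjk} and to BSDE paths \cite{hjkn}. Fan et al.\ \cite{scasml} apply MLP to the defect of a trained surrogate, which makes the error proportional to the surrogate's residual. Their correction uses the surrogate's PDE residual and runs at the classical rate.

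Quantum mean estimation reduces the cost of one expectation from $\eta^{-2}$ to $\eta^{-1}$ \cite{montanaro,hamoudi,ko}. It has been used in multilevel Monte Carlo \cite{an}, in Deep BSDE training \cite{mouton}, and in regression schemes for BSDEs \cite{fujita}. The last two remain limited by the model class and the time grid. The closest quantum results concern nested expectations \cite{bhsw,swb}. Sun, Wang, and Blanchet \cite{swb} obtain cost $O(\eta^{-1}\log^{3D+1}(1/\eta))$ for a \emph{constant} number $D$ of nestings. A nonlinear BSDE needs unbounded depth. Picard iteration generally takes at least of order $\log(1/\eta)/\log\log(1/\eta)$ steps, and at that depth the logarithmic factor is itself a power of $1/\eta$.

We combine the MLP recursion, the defect correction of \cite{scasml}, and the nested quantum estimation of \cite{bhsw,swb}. Our analysis keeps the speedup at unbounded depth and needs only second moments of the model's residuals. Our contributions are: (i) a correction that turns any trained QTransformer into a solver of query cost $O((\Delta/\eta)^{1+\delta})$, which to our knowledge is the first near-quadratic quantum speedup over MLP; (ii) lower bounds showing that classical solvers cannot match this exponent and quantum solvers cannot improve it; and (iii) an explicit error floor for every uncorrected model in the framework of \cite{qt}.

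\section{Corrected Quantum Transformer BSDE Solver}

The solver has three parts: a BSDE for the error of the trained model, a mean-estimation block that can be nested, and a multilevel recursion built from that block.

\subsection{BSDE Reformulation}

Let $W$ be a $d$-dimensional Brownian motion with filtration $(\mathcal F_t)$. We write $\E_t=\E[\,\cdot\,|\mathcal F_t]$ and $\|\cdot\|_2=(\E|\cdot|^2)^{1/2}$. Consider
\begin{equation}\label{eq:pde}
\begin{aligned}
&\partial_tu+\mu^\top\nabla u+\tfrac12\mathrm{Tr}(\sigma\sigma^\top\nabla^2u)
+f(t,x,u,\sigma^\top\nabla u)=0,\\
&u(T,\cdot)=g.
\end{aligned}
\end{equation}
If $\dd X_t=\mu\,\dd t+\sigma\,\dd W_t$ and $X_0=x_0$, then $Y_t=u(t,X_t)$ solves
\begin{equation}\label{eq:bsde}
Y_t=g(X_T)+\int_t^T\!f(s,X_s,Y_s,Z_s)\,\dd s-\int_t^T\!Z_s^\top\dd W_s .
\end{equation}
For nonsmooth data, \eqref{eq:bsde} defines the reference trajectory. All data are Borel, and we assume the following.
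\begin{itemize}
\item[(A1)] $X_t=\chi(t,W_t)$ for a known function $\chi$.
\item[(A2)] $f(t,x,y,z)=f_0(t,x,y,P(t,x)z)$, where the matrix $P(t,x)\in\R^{k\times d}$ has orthonormal rows and $0\le k\le d$. The function $f_0$ is $\Lambda$-Lipschitz in its last $1+k$ variables, with $\Lambda\ge1$.
\item[(A3)] $\|g(X_T)\|_2$ and $\sup_t\|f(t,X_t,0,0)\|_2$ are finite.
\end{itemize}
The choice $k=d$ allows every Lipschitz driver. Under (A2) and (A3), \eqref{eq:bsde} has a unique square-integrable adapted solution \cite{pp}. We write $P_t=P(t,X_t)$.

Let $h=T/N$ and $t_n=nh$. A \emph{causal model} supplies an initial value $\widehat Y_0$, controls $\widehat Z_n$, and drifts $\widehat f_n$. The last two are square-integrable functions of $W_{t_1},\dots,W_{t_n}$. On $[t_n,t_{n+1})$ put $\widehat Z_t=\widehat Z_n$, $\widehat f_t=\widehat f_n$, and
\begin{equation}\label{eq:model}
\widehat Y_t=\widehat Y_{t_n}-\widehat f_n\,(t-t_n)+\widehat Z_n^\top(W_t-W_{t_n}),
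\end{equation}
extended continuously to $t_{n+1}$. The solver of \cite{qt} is the case where a QTransformer produces $\widehat Z_n$ and $\widehat f_n=f(t_n,X_{t_n},\widehat Y_{t_n},\widehat Z_n)$. The zero model is also allowed, so training is optional.

Let $G=g(X_T)-\widehat Y_T$, so that $\mathcal L=\E G^2$ is the terminal loss. We measure the quality of the model by
\begin{equation}\label{eq:delta}
\Delta=\sqrt{\mathcal L}+\sup_{t<T}\big\|f(t,X_t,\widehat Y_t,\widehat Z_t)-\widehat f_t\big\|_2 .
\end{equation}
This is finite by (A2) and (A3).

All quantities at time $t$ in \eqref{eq:model} are functions of $t$ and of the Markov state
\[
S_t=(W_{t\wedge t_1},\dots,W_{t\wedge t_N}).
\]
We call a Borel function of $(t,S_t)$ a \emph{field}. For an $\R^{1+k}$-valued field $v$, define the scalar field
\[
F(v)=f_0\big(t,X_t,(\widehat Y_t,P_t\widehat Z_t)+v\big)-\widehat f_t .
\]
Subtracting \eqref{eq:model} from \eqref{eq:bsde} shows that the defect $(Y-\widehat Y,Z-\widehat Z)$ solves a BSDE with terminal value $G$ and driver $F$. We will estimate this defect.

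\subsection{Quantum Mean-Estimation Block}

A \emph{sampler} for a random variable is a unitary circuit whose measured output has that variable's law. Its inverse and controlled versions are available at the same cost \cite{ko}. A \emph{query} is one evaluation of $g$, $f_0$, $P$, or the model, possibly in superposition. As is usual in quantum Monte Carlo, we count queries and treat real arithmetic and sampling from explicit laws as exact. The three-qubit blocks of a QTransformer are $8\times8$ matrix computations, so a model query can be made reversibly.

We use the following theorem of Kothari and O'Donnell \cite[Thm.~1.1]{ko}. Given a sampler for a finitely valued variable with unknown standard deviation $\varsigma$, $O(M)$ calls estimate its mean to within $\varsigma/M$ with probability at least $2/3$.

Nesting requires a mean-square guarantee. The version in \cite[Cor.~3.2]{swb} takes a second-moment bound as input. Our conditional moments vary with the state and have no uniform bound, so we need a version without this input. We obtain it by the truncation idea of \cite{hamoudi,ko}, using maximum finding \cite{dh}.

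\begin{lemma}\label{lem:qm}
There is an absolute constant $c_0\ge2$ with the following property. For every integer $m\ge1$, a routine $\QM_m$ makes at most $c_0m\ln(2m)$ calls to a sampler for a real variable $V$ with $\E V^2<\infty$, and
\[
\E\big|\QM_m[V]-\E V\big|^2\le \E V^2/m^2 .
\]
The routine needs no bound on $\E V^2$.
\end{lemma}

\begin{IEEEproof}
Put $\nu^2=\E V^2$, $p(b)=\Pr(|V|>b)$, and
\[
M=6m,\qquad R=\lceil32\ln M\rceil,\qquad J=\lceil2M^2\sqrt R\,\rceil .
\]

\emph{Finding a threshold.} Start from $b=0$ and repeat the following round $R$ times. With probability $1/2$ set $j=0$, and otherwise draw $j$ uniformly from $\{0,\dots,M-1\}$. Apply $j$ Grover iterations that mark $\{|V|>b\}$, measure $V$, and replace $b$ by $\max\{b,|V|\}$.

Write $p(b)=\sin^2\alpha$. A marked outcome has probability $\sin^2((2j+1)\alpha)$, and its conditional law is that of $V$ given $|V|>b$ \cite{bhmt}. The average of this probability over uniform $j$ is \cite[Lemma~2]{bbht}
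\[
\frac12-\frac{\sin(4M\alpha)}{4M\sin2\alpha}.
\]
If $M^{-2}\le p(b)\le3/4$, then $\sin2\alpha\ge1/M$ and the average is at least $1/4$. If $p(b)>3/4$, the choice $j=0$ succeeds with probability above $3/4$. A round therefore succeeds with probability at least $1/8$ whenever $p(b)\ge M^{-2}$.

Of two independent copies of a variable, the first exceeds the second with probability at most $1/2$. Hence a success at least halves $p(b)$ in expectation. Since $p(b)$ never increases, the mean of $p(b)\mathbf 1\{p(b)\ge M^{-2}\}$ shrinks by a factor $15/16$ in each round.

The law of the marked outcomes is amplified by a factor at most $(2j+1)^2\le4M^2$. Each round thus adds at most $4M^2\nu^2$ to $\E b^2$. The final threshold satisfies
\begin{equation}\label{eq:thr}
\E p(b)\le2M^{-2},\qquad \|b\|_2\le2M\sqrt R\,\nu\le J\nu/M .
\end{equation}

\emph{Estimating the mean.} Given $b$, clip $V$ to $[-b,b]$ and round toward zero to a multiple of $b/J$. Call the result $V'$, with $V'=0$ if $b=0$. It is finitely valued and $|V'|\le|V|$. By Cauchy--Schwarz,
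\[
\big|\E V-\E[V'\,|\,b]\big|\le\nu\sqrt{p(b)}+b/J .
\]
By \eqref{eq:thr}, this bias has $L^2$ norm at most $(\sqrt2+1)\nu/M$.

Run the estimator of \cite{ko} on $V'$ a total of $O(\log J)$ times, take the median, and clip it to $[-b,b]$. By Hoeffding's inequality, the result is within $\nu/M$ of $\E[V'|b]$ except with conditional probability $J^{-2}$. Its error never exceeds $2b$. The $L^2$ error of this step is therefore at most $\nu/M+2\|b\|_2/J\le3\nu/M$.

The total error is at most $6\nu/M=\nu/m$, and the number of calls is $O(M\log M)$.
\end{IEEEproof}

The call count is a worst-case bound. After deferring measurements, $\QM_m$ is therefore itself a sampler and can be nested. For vector-valued $V$ we apply it to each coordinate, which gives the same inequality with $\E|V|^2$.

\subsection{Multilevel Correction of the Quantum Transformer}

For $t<T$, let $\tau(t)$ be the first grid point strictly after $t$. For $s\in(t,T]$ define
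\[
\begin{aligned}
\omega(t)&=\sqrt{\tau(t)-t},& a&=\min\{s,\tau(t)\}-t,\\
\zeta&=P_t(W_{t+a}-W_t)/\sqrt a,& H_{t,s}&=(1,\zeta/\sqrt a).
\end{aligned}
\]
Given $\mathcal F_t$, the vector $\zeta$ is standard normal in $\R^k$. The weight $H_{t,s}$ recovers the gradient by Gaussian integration by parts, as in \cite{mz,hjk}. It stops at the next grid point because the model depends on the past.

We use two importance densities. In space, we use
\[
w=\frac{1+|\zeta|^2}{1+k}.
\]
The \emph{tilted continuation} of $S_t$ is its conditional law reweighted by $w$. Only the law of $\zeta$ changes. In time, extending a device of \cite{hjk}, we use $\kappa(t,\cdot)/I_t$, where
\[
\kappa(t,s)=\frac{\omega(t)}{\sqrt a\,\omega(s)},\qquad I_t=\int_t^T\kappa(t,s)\,\dd s .
\]

Let $\varphi$ be a scalar field, possibly computed by a randomized routine. On input $(t,S_t)$, the sampler $\V[\varphi]$ draws $s$ from $\kappa(t,\cdot)/I_t$ and then draws a tilted continuation $S_s$. The sampler $\V_T$ takes $s=T$. Their outputs are
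\begin{equation}\label{eq:samplers}
\V[\varphi]=\frac{I_t\,\varphi(s,S_s)H_{t,s}}{\kappa(t,s)\,w},\qquad
\V_T=\frac{G\,H_{t,T}}{w}.
\end{equation}
Given the input, their means are $\int_t^T\E_t[\varphi(s,S_s)H_{t,s}]\,\dd s$ and $\E_t[GH_{t,T}]$.

Fix an integer $A\ge2$. Set $U_0=0$ and define the samplers
\[
V^0=\V_T+\V[F(0)],\qquad V^j=\V[F(U_j)-F(U_{j-1})]
\]
for $j\ge1$. Level $\ell\ge1$ of the correction is the routine
\begin{equation}\label{eq:mlp}
U_\ell=\QM_{A^\ell}[V^0]+\sum_{j=1}^{\ell-1}\QM_{A^{\ell-1-j}}[V^j].
\end{equation}
Expensive inner levels are thus estimated with few calls. On a test path, the corrected trajectory is
\begin{equation}\label{eq:out}
Y^{\mathrm{cor}}_{t_n}=\widehat Y_{t_n}+[U_\ell(t_n,S_{t_n})]_1\quad(n<N),
\end{equation}
and $Y^{\mathrm{cor}}_T=g(X_T)$. The correction has no trainable parameters.

\section{Error Analysis}

\subsection{Benchmarks and Protocol}

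We use the three problems of \cite{qt}, with $T=1$ and $N=10$. Let $\mathbf 1\in\R^d$ have all entries equal to one.

\subsubsection{Black--Scholes}
Here $X$ is a geometric Brownian motion, which we simulate exactly, and $f=-ry$. Thus $k=0$ and $\Lambda=\max\{1,|r|\}$. Any payoff of polynomial growth is admissible.

\subsubsection{Burgers-type}
Here $X_t=x_0+d\cdot W_t$ and $f=(y-c_d)\mathbf 1^\top z$, where $c_d=(d+2)/(2d)$. Take $k=1$ and $P=\mathbf 1^\top/\sqrt d$. The solution has $Y\in(0,1)$ and $PZ=\sqrt d\,Y(1-Y)$. Clipping $y$ to $[0,1]$ and $Pz$ to $[0,\sqrt d/4]$ inside $f$ therefore leaves the solution unchanged. The clipped driver has Lipschitz constant at most $(d^2/16+dc_d^2)^{1/2}$, which is below $10$ for $d=36$.

\subsubsection{Oscillatory reaction--diffusion}
Here $X_t=x_0+W_t$, and the solution and driver are
\[
\begin{aligned}
u(t,x)&=1.6+e^{(t-1)/2}\sin(\mathbf 1^\top x/\sqrt d),\\
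f&=\min\{1,(y-u(t,x))^2\}.
\end{aligned}
\]
Thus $k=0$ and $\Lambda=2$ in every dimension.

A QTransformer with fixed input normalization has bounded, adapted outputs. It is therefore a causal model on all three problems. The metric of \cite{qt} for a trajectory $\widetilde Y$ is
\[
\mathrm{RelMAE}=\frac1{N+1}\sum_{n=0}^N\frac{\E|\widetilde Y_{t_n}-Y_{t_n}|}{\E|Y_{t_n}|+\varepsilon},
\]
where $\varepsilon>0$ is a small regularizer. We take expectations over a fresh path and over measurement outcomes. Table~\ref{tab:bench} lists the errors reported in \cite{qt}. We report no experiments of our own.

\begin{table}[t]
\centering
\caption{Lowest RelMAE reported in \cite{qt} at $d=36$, and the parameters in (A2).}
\label{tab:bench}
\footnotesize
\begin{tabular}{lcccc}
\hline
Task & QTransformer & Transformer & $k$ & $\Lambda$\\
\hline
Black--Scholes & 0.0132 & 0.0099 & 0 & $\max\{1,|r|\}$\\
Burgers & 0.2566 & 0.2181 & 1 & 10\\
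Oscillatory & 0.0255 & 0.0164 & 0 & 2\\
\hline
\end{tabular}
\end{table}

\subsection{Results}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) and let $\delta\in(0,1)$. There are constants $C$ and $Q_0$, depending only on $\delta,\Lambda,k,T,N$, with the following property. For every causal model and every $Q\ge Q_0$, the solver \eqref{eq:mlp}--\eqref{eq:out} with suitable $A$ and $\ell$ makes at most $Q$ queries per test path, and
\begin{equation}\label{eq:main}
\max_{0\le n\le N}\big\|Y^{\mathrm{cor}}_{t_n}-Y_{t_n}\big\|_2\le C\,\Delta\,Q^{-1+\delta}.
\end{equation}
The choice of $A$ and $\ell$ depends only on $\delta,k,N,Q$.
\end{theorem}

The bound has no time-discretization term, although $N$ is fixed. The proof uses the norm
\[
\|v\|_\beta=\sup_{t<T}\,e^{\beta(t-T)}\,\omega(t)\,\|v(t,S_t)\|_2,\qquad\beta>0 .
\]
For a randomized routine, the $L^2$ norm also averages over its internal randomness. Put $c_1^2=(1+k)\max\{1,h\}$.

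\begin{lemma}\label{lem:samp}
We have $\|\V_T\|_\beta\le c_1\sqrt{\mathcal L}$ and $\|\V[\varphi]\|_\beta\le\vartheta_\beta\|\varphi\|_\beta$. The constant $\vartheta_\beta$ depends only on $\beta,k,T,N$ and tends to $0$ as $\beta\to\infty$. The same bounds hold for the means of the samplers.
\end{lemma}

\begin{IEEEproof}
Since $a\le h$, we have the pointwise bound $|H_{t,s}|^2/w\le c_1^2/a$. The tilt thus removes the correlation between the weight and the integrand from the second moment. For $s=T$ we have $a=\omega(t)^2$. Undoing the tilt gives
\[
\omega(t)^2\,\E|\V_T|^2=\omega(t)^2\,\E\big[G^2|H_{t,T}|^2/w\big]\le c_1^2\mathcal L .
\]
In the same way,
\[
\E|\V[\varphi]|^2\le c_1^2I_t\int_t^T\frac{\E\varphi(s,S_s)^2}{a\,\kappa(t,s)}\,\dd s .
\]
Insert $\E\varphi(s,S_s)^2\le\|\varphi\|_\beta^2\,e^{2\beta(T-s)}/\omega(s)^2$ and use the definition of $\kappa$. This gives
\begin{equation}\label{eq:second}
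\|\V[\varphi]\|_\beta^2\le c_1^2\|\varphi\|_\beta^2\,\sup_tI_t\!\int_t^T\!\kappa(t,s)e^{-2\beta(s-t)}\dd s .
\end{equation}

On $(t,\tau(t))$ the kernel is $\omega(t)/\sqrt{(s-t)(\tau(t)-s)}$. On each of the at most $N-1$ later intervals it is $1/\omega(s)$. Since the beta function satisfies $B(\frac14,\frac14)<8$,
\[
\begin{aligned}
I_t&\le\pi\sqrt h+2(N-1)\sqrt h\le2(N+1)\sqrt h,\\
\int_t^T\!\kappa^{3/2}\dd s&\le8h^{1/4}+4(N-1)h^{1/4}=4(N+1)h^{1/4}.
\end{aligned}
\]
Apply H\"older's inequality with exponents $3/2$ and $3$ in \eqref{eq:second}. The claim follows with
\[
\vartheta_\beta^2=2c_1^2(N+1)\sqrt h\,\big(4(N+1)h^{1/4}\big)^{2/3}(6\beta)^{-1/3}.
\]
Jensen's inequality gives the statement about means.
\end{IEEEproof}

From now on, fix $\beta$ so large that
\begin{equation}\label{eq:theta}
\theta:=\Lambda\vartheta_\beta\le1/(3A^2).
\end{equation}
The algorithm does not use $\beta$. We have $\vartheta_\beta\le1$ and $\sqrt h\le c_1$, so Lemma~\ref{lem:samp} and \eqref{eq:delta} give
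\begin{equation}\label{eq:v0}
\|V^0\|_\beta\le c_1\Delta .
\end{equation}

\begin{lemma}\label{lem:fix}
The map
\[
\Psi(v)(t,S_t)=\E_t[GH_{t,T}]+\int_t^T\E_t\big[F(v)(s,S_s)H_{t,s}\big]\dd s
\]
has a fixed point $D$ with $\|D\|_\beta\le2c_1\Delta$. For every $t<T$, the first coordinate of $D(t,S_t)$ equals $Y_t-\widehat Y_t$ almost surely.
\end{lemma}

\begin{IEEEproof}
Fields of finite norm form a Banach space, modulo fields of norm zero. By (A2) and Lemma~\ref{lem:samp}, $\Psi$ is a contraction with constant $\theta\le1/2$. Also $\|\Psi(0)\|_\beta\le c_1\Delta$ by \eqref{eq:v0}. This gives $D$ and its bound.

To identify $D$, let $\Xi\in L^2$ be a function of $S_s$. We claim that the integrand in the martingale representation of $\E_t\Xi$ is
\begin{equation}\label{eq:rep}
z^\Xi_t=\E_t\big[\Xi\,(W_{t+a}-W_t)/a\big]\quad\text{for a.e.\ }t<s .
\end{equation}
Fix $t_n<s$ and put $s'=\min\{s,t_{n+1}\}$. Then $\E_{s'}\Xi$ is a function of $S_{t_n}$ and $W_{s'}$. For $t\in(t_n,s')$, the value $\E_t\Xi$ is the convolution of this function, in its second argument, with the heat kernel at time $s'-t=a$, evaluated at $W_t$. The convolution is smooth and solves the backward heat equation. By It\^o's formula, the integrand is its spatial gradient. Differentiating the kernel gives \eqref{eq:rep}.

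Now let $\varphi_s=F(D)(s,S_s)$. Since $1/\omega$ is integrable, $\int_0^T\|\varphi_s\|_2\,\dd s<\infty$. The martingale $\E_t[G+\int_0^T\varphi_s\dd s]$ is therefore square-integrable. By the stochastic Fubini theorem, its integrand is $z_t=z_t^G+\int_t^Tz_t^{\varphi_s}\dd s$. Put $y_t=\E_t[G+\int_t^T\varphi_s\dd s]$. Then
\[
y_t=G+\int_t^T\varphi_s\,\dd s-\int_t^Tz_s^\top\dd W_s .
\]
By \eqref{eq:rep}, $(y_t,P_tz_t)=\Psi(D)(t,S_t)=D(t,S_t)$ for almost every $t$. The first coordinates agree for every $t$. Adding \eqref{eq:model} shows that $(\widehat Y+y,\widehat Z+z)$ is a square-integrable solution of \eqref{eq:bsde}. Uniqueness gives $Y=\widehat Y+y$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Put $\Gamma=(1+k)c_0\ln(2A)$. Choose $A$ so large that
\begin{equation}\label{eq:A}
A\ge3\Gamma,\qquad A/2\ge(4A)^{1-\delta}.
\end{equation}

\emph{Error.} Let $e_\ell=\|U_\ell-D\|_\beta$, so $e_0\le2c_1\Delta$. The law of $U_j$ at a given input is the same wherever it is called. The means of $V^0,\dots,V^{\ell-1}$ therefore telescope to the mean of $\V_T+\V[F(U_{\ell-1})]$. This differs from $D=\Psi(D)$ by the mean of $\V[F(U_{\ell-1})-F(D)]$, which has norm at most $\theta e_{\ell-1}$.

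Apply Lemma~\ref{lem:qm} conditionally on the input and then average over the input. This shows that $\QM_m[V^j]$ differs from the mean of $V^j$ by at most $\|V^j\|_\beta/m$ in norm. For $j\ge1$, Lemma~\ref{lem:samp} gives $\|V^j\|_\beta\le\theta(e_j+e_{j-1})$. The triangle inequality, which needs no unbiasedness, yields
\[
e_\ell\le\theta e_{\ell-1}+\frac{c_1\Delta}{A^\ell}+\theta\sum_{j=1}^{\ell-1}\frac{e_j+e_{j-1}}{A^{\ell-1-j}} .
\]
Set $E_\ell=A^\ell e_\ell$. By \eqref{eq:theta},
\[
E_\ell\le c_1\Delta+3\theta A^2\sum_{j<\ell}E_j\le c_1\Delta+\sum_{j<\ell}E_j .
\]
Induction gives $E_\ell\le2^{\ell+1}c_1\Delta$, that is,
\begin{equation}\label{eq:err}
e_\ell\le2c_1\Delta\,(2/A)^\ell .
\end{equation}

\emph{Cost.} Apart from recursive calls, one run of a sampler makes at most $c_*=O(N)$ queries. We take $c_*$ large enough to cover one evaluation of $\widehat Y$ and $g$ along a path. For $i\ge0$, the vector routine $\QM_{A^i}$ calls its sampler at most
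\[
(1+k)c_0A^i\ln(2A^i)\le\Gamma(2A)^i
\]
times. The logarithm involves only the local precision $A^i$, not the final accuracy. This is why the overhead stays controlled at unbounded depth.

Let $Q_\ell^*$ be the query cost of $U_\ell$, with $Q_0^*=0$. Then
\[
Q^*_\ell\le\Gamma c_*(2A)^\ell+\sum_{j=1}^{\ell-1}\Gamma(2A)^{\ell-1-j}(Q^*_j+Q^*_{j-1}+c_*).
\]
We claim that $Q^*_\ell\le\Gamma c_*(4A)^\ell$. For $\ell\ge1$, the first term is at most half of this bound. By induction and \eqref{eq:A}, the sum is at most
\[
3\Gamma^2c_*(4A)^{\ell-1}\sum_{i\ge0}2^{-i}=\frac{3\Gamma}{2A}\,\Gamma c_*(4A)^\ell\le\frac12\Gamma c_*(4A)^\ell .
\]
This proves the claim.

\emph{Choice of level.} One trajectory costs at most $Q_0(4A)^\ell$ queries, where $Q_0=(N+1)\Gamma c_*$. Take the largest $\ell$ for which this is at most $Q$. By \eqref{eq:A},
\[
(2/A)^\ell\le(4A)^{-(1-\delta)\ell}\le(4AQ_0/Q)^{1-\delta}.
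\]
At grid points $\omega(t_n)=\sqrt h$. Lemma~\ref{lem:fix} and \eqref{eq:err} now give \eqref{eq:main} with $C=2c_1e^{\beta T}h^{-1/2}(4AQ_0)^{1-\delta}$.
\end{IEEEproof}

\begin{corollary}\label{cor:bench}
Fix $\delta>0$, one of the three benchmarks, and any trained QTransformer. For every $\eta>0$, the corrected solver attains $\mathrm{RelMAE}\le\eta$ at $N=10$ with $O(1+(\Delta/\eta)^{1+\delta})$ queries per test path. On the oscillatory problem, the implied constant is independent of $d$.
\end{corollary}

\begin{IEEEproof}
Bound each numerator of RelMAE by \eqref{eq:main}, with $\delta/(1+\delta)$ in place of $\delta$. The denominators are fixed positive numbers. On the oscillatory problem they are at least $0.6$, and $k$ and $\Lambda$ do not depend on $d$.
\end{IEEEproof}

A sufficiently large budget therefore takes the error below every entry of Table~\ref{tab:bench}.

\subsection{Ablation Study}

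We now remove the correction, and then its quantum queries. Table~\ref{tab:abl} summarizes the resulting bounds.

\begin{table}[t]
\centering
\caption{Proved error bounds with $Q$ queries. The first row concerns the oscillatory benchmark. The other lower bounds are worst-case over (A1)--(A3).}
\label{tab:abl}
\footnotesize
\begin{tabular}{ll}
\hline
Solver & Error\\
\hline
Any uncorrected causal model & $\mathrm{RelMAE}>0.0079$\\
Any solver with classical queries & $\ge\Delta/(8\sqrt Q)$\\
Correction with sample averages & $\le C\Delta Q^{-1/2+\delta}$\\
Correction with $\QM$ (Theorem~\ref{thm:main}) & $\le C\Delta Q^{-1+\delta}$\\
Any solver with quantum queries & $\ge\Delta/(46Q)$\\
\hline
\end{tabular}
\end{table}

Without correction, each step of \eqref{eq:model} is affine in the Brownian increment. This limits the accuracy regardless of width, depth, or training. We use the standard starting point $x_0=0$ of \cite{ehj}.

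\begin{proposition}\label{prop:floor}
On the oscillatory problem with $x_0=0$, $N=10$, and $\varepsilon\le10^{-3}$, every causal model has $\mathrm{RelMAE}>0.0079$ in every dimension.
\end{proposition}

\begin{IEEEproof}
Let $B_t=\mathbf 1^\top W_t/\sqrt d$. Then $Y_t=1.6+e^{(t-1)/2}\sin B_t$ and $\E|Y_t|=1.6$. Fix $n<10$ and put $\xi=(B_{t_{n+1}}-B_{t_n})/\sqrt h$. Let $q=0.6744\ldots$ be the median of $|\xi|$, and let $\psi=\operatorname{sign}(q-|\xi|)$.

The variable $\psi$ has mean zero, is independent of $\mathcal F_{t_n}$, and is even in $W_{t_{n+1}}-W_{t_n}$. Hence $\E_{t_n}[\psi\widehat Y_{t_{n+1}}]=0$, while
\[
\E_{t_n}[\psi Y_{t_{n+1}}]=\gamma\,e^{(t_{n+1}-1)/2}\sin B_{t_n},
\]
where $\gamma=\E[\psi\cos(\sqrt h\,\xi)]$. Let $\phi$ be the standard normal density. Integration by parts gives $\E[\psi\xi^2]=-4q\phi(q)$, and $q\phi(q)>0.2143$. Since $|\cos x-1+x^2/2|\le x^4/24$,
\[
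\gamma\ge2hq\phi(q)-h^2/8>0.0416 .
\]
As $|\psi|\le1$, it follows that
\[
\E|\widehat Y_{t_{n+1}}-Y_{t_{n+1}}|\ge0.0416\,e^{(t_{n+1}-1)/2}\,\E|\sin B_{t_n}| .
\]

The series $|\sin x|=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\cos2jx}{4j^2-1}$ gives
\[
\E|\sin B_t|\ge\tfrac2\pi\big(1-\tfrac23e^{-2t}-\tfrac13e^{-8t}\big).
\]
Summing three geometric series over $n=0,\dots,9$, we find
\[
\begin{aligned}
&\sum_ne^{(t_{n+1}-1)/2}\,\E|\sin B_{t_n}|\\
&\quad\ge\tfrac2\pi e^{-0.45}\big(12.652-\tfrac23\cdot5.578-\tfrac13\cdot1.895\big)>3.36 .
\end{aligned}
\]
Thus $\mathrm{RelMAE}>0.0416\cdot3.36/(11\cdot1.601)>0.0079$.
\end{IEEEproof}

The best reported value, $0.0164$, is within a factor $2.1$ of this floor. Large gains on this benchmark therefore require a change to the recursion.

Next, replace $\QM_m$ by the average of $m^2$ independent samples. The inequality of Lemma~\ref{lem:qm} still holds, so \eqref{eq:err} is unchanged. The cost induction, with $A^2$ in place of $A$ and $\Gamma=1$, gives $Q^*_\ell\le c_*(4A^2)^\ell$. For large $A$ this classical variant has error at most $C\Delta Q^{-1/2+\delta}$. Both exponents are optimal, by the standard reduction of integration to counting \cite{nw,novak}.

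\begin{theorem}\label{thm:lower}
Let $d,Q\ge1$, $T=1$, $X=W$, and $f=0$. Use the zero model, so that $\Delta=\|g(W_1)\|_2$. For every algorithm making at most $Q$ queries, there is a terminal condition $g$ with $\Delta>0$ for which its estimate $\widetilde Y_0$ satisfies
\[
\E|\widetilde Y_0-Y_0|\ge
\begin{cases}
\Delta/(8\sqrt Q)&\text{for classical queries},\\
\Delta/(46Q)&\text{for quantum queries}.
\end{cases}
\]
If $2^d\ge8Q$, then $g$ can be taken $1$-Lipschitz.
\end{theorem}

\begin{IEEEproof}
Choose $K=2^j$ with $4Q<K\le8Q$. We split $\R^d$ into $K$ cells and set $g=\epsilon_ib$ on cell $i$, with unknown signs $\epsilon_i\in\{\pm1\}$.

In general, take slabs of equal Gaussian measure and $b=1$. If $2^d\ge8Q$, take instead the orthants of the first $j$ coordinates and $b(x)=\min_{i\le j}|x_i|$. Then $g$ is $1$-Lipschitz, because $b$ is $1$-Lipschitz and vanishes on the cell boundaries. In both cases, with $\bar b=\E b(W_1)$,
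\[
Y_0=\frac{\bar b}K\sum_i\epsilon_i,\qquad\Delta^2\le2\bar b^2 .
\]
The inequality is trivial for slabs. For orthants, the tail $p(r)=\Pr(b(W_1)>r)$ is log-concave with $p(0)=1$. Hence $p(r+r')\le p(r)p(r')$, and
\[
\Delta^2=2\int_0^\infty\!\!\int_0^\infty p(r+r')\,\dd r\,\dd r'\le2\bar b^2 .
\]

For classical queries, draw the signs uniformly. Given the transcript, some $n\ge3K/4$ signs are unseen and remain independent and uniform. Their sum $\Sigma$ is symmetric, so no estimate of it has mean absolute error below $\E|\Sigma|$. By H\"older's inequality,
\[
\E|\Sigma|\ge(\E\Sigma^2)^{3/2}(\E\Sigma^4)^{-1/2}\ge\sqrt{n/3}\ge\sqrt K/2 .
\]
The average error is at least $\bar b/(2\sqrt K)\ge\Delta/(8\sqrt Q)$, so some choice of signs has at least this error.

For quantum queries, suppose the expected error is below $\bar b/(4K)$ for all signs. The possible values of $Y_0$ are $2\bar b/K$ apart. By Markov's inequality, rounding recovers $\sum_i\epsilon_i$, and hence the parity of the signs, with probability at least $3/4$. One query to $g$ can be simulated by two queries to the signs, so this uses $2Q<K/2$ queries. But parity of $K$ bits needs $K/2$ quantum queries \cite{beals}. Some choice of signs therefore has error at least $\bar b/(4K)\ge\Delta/(46Q)$.
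\end{IEEEproof}

The classical bound counts all evaluations of $g$, including those made in training, and allows unlimited computation between them. It applies to MLP, to classical Transformers, and to the uncorrected QTransformer, which evaluates $g$ only at classical points. It is a statement about the problem class, since the three benchmarks themselves have closed-form solutions.

\section{Conclusion}

We extended the Quantum Transformer BSDE solver with a quantum multilevel Picard correction. The corrected trajectory has error $O(\Delta Q^{-1+\delta})$ on a fixed time grid, with no smoothness assumption on the model or on the terminal condition. No classical solver attains this rate over the problem class, and no quantum solver has a better exponent. On the oscillatory benchmark, the correction removes an error floor shared by all uncorrected architectures.

These guarantees are asymptotic query bounds in an exact-arithmetic model. The nested circuits require fault tolerance, and the correction is run again for each test path. The constant $C$ contains $e^{\beta T}$ and grows quickly with $\Lambda$, $k$, $N$, and $1/\delta$, so we claim no advantage at the budgets used in \cite{qt}. Open problems include reducing this constant, obtaining polynomial dependence on $k$, and treating forward processes that cannot be simulated exactly.

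\end{document}
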